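\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title{An elementary proof of the embedding theorem for admissible submonoids of Artin-Tits monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castella proved that an admissible partition of a Coxeter graph induces an lcm-respecting embedding of Artin-Tits monoids, and an embedding of Artin-Tits groups in spherical type. We give a short proof, in arbitrary rank and with infinite labels allowed, from textbook properties of Coxeter groups and Newman's diamond lemma. It uses neither the divisibility theory of Brieskorn and Saito, nor Crisp's injectivity criterion, nor M\"uhlherr's theorems.

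We also classify the admissible $2$-partitions of irreducible spherical Coxeter graphs by comparing two opposition involutions, which replaces the computations of the original proofs.
\end{abstract}

\maketitle

\section*{Introduction.}

M\"uhlherr showed in 1993 that the longest elements of the blocks of an \emph{admissible partition} of a Coxeter graph are the generators of a Coxeter system \cite{Mu}. In 2008, Castella lifted this result to Artin-Tits monoids, and to Artin-Tits groups of spherical type \cite[section 3.2]{Ca}. His theorem covers both the submonoids fixed by graph automorphisms \cite{Mi,C2} and the LCM-homomorphisms of Crisp and Godelle \cite{C,G}.

His proof combines three bodies of earlier work. The first is M\"uhlherr's study of compatible words and of sphericity. The second is the theory of Brieskorn and Saito, which provides cancellativity and lcm's in Artin-Tits monoids \cite{BS}. The third, built on the second, is Crisp's theorem that a morphism respecting lcm's is injective \cite{C,C2}. Elias and Heng have since given a short proof of M\"uhlherr's theorem on Coxeter groups \cite{EH}. For the monoids we know of no other proof in this generality, and recent work such as \cite{BGL} still quotes injectivity from Crisp.

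The proof given here needs none of these three ingredients. Write an element of the monoid as a row of elements of the Coxeter group, and push generators from each entry into the preceding one for as long as possible. The final row does not depend on the order of the moves (proposition \ref{normal}). Admissibility says that, in a row coming from the partition, a whole block can be pushed as soon as one of its generators can. So the computation can be carried out in the small monoid, and this is why that monoid embeds (theorem \ref{main}). Two short lemmas on the Coxeter group make this precise. Nothing is assumed about Artin-Tits monoids or groups beyond their presentations. M\"uhlherr's theorem and the preservation of normal forms come out as a corollary.

Several ideas are borrowed. The normal form is the classical greedy one \cite{De,Mi}, and the move that computes it is familiar for braids \cite{EM}. Convergent rewriting systems on simple elements appear in \cite{GGM}, and also in \cite{DG,L}; we move one letter at a time, which leaves only two overlaps to check. Lemma \ref{lift} is proved by Matsumoto's induction \cite{Ma}. Simple elements were used by Michel to treat graph automorphisms \cite{Mi}. Godelle proved that LCM-homomorphisms preserve normal forms \cite{G}, knowing already that they are injective; we use normal forms to prove injectivity.

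The last section, which is not needed for the embedding theorems, simplifies the other result of \cite{Ca}, the classification of admissible $2$-partitions.

\section{Preliminaries.}

\subsection{Notation and facts on Coxeter groups.}\mbox{}\medskip

Let $\G=(m_{i,j})_{i,j\in I}$ be a Coxeter matrix over a set $I$ of any cardinality. Write $\prod_n(x,y)$ for the alternating product $xyx\cdots$ with $n$ factors. The Artin-Tits monoid $B^+_\G$ and the Artin-Tits group $B_\G$ have generators $\bs s_i$, $i\in I$, and the \emph{braid relations} $\prod_{m_{i,j}}(\bs s_i,\bs s_j)=\prod_{m_{i,j}}(\bs s_j,\bs s_i)$ for $m_{i,j}\neq\infty$. In the monoid, $x\preccurlyeq y$ means that $y=xz$ for some $z$, and a \emph{right lcm} is a least upper bound for $\preccurlyeq$. \emph{Left lcm's} are defined on the other side.

Let $W=W_\G$ be the Coxeter group, with generators $s_i$ and length $\ell$. A product $w_1\cdots w_n$ in $W$ is \emph{reduced} if its length is $\sum_k\ell(w_k)$. The descent sets of $w$ are
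\[
L(w)=\{i\mid \ell(s_iw)<\ell(w)\},\qquad R(w)=\{i\mid \ell(ws_i)<\ell(w)\}.
\]
For $J\subseteq I$, the descent sets of an element of $W_J=\langle s_j\mid j\in J\rangle$ lie in $J$. We call $J$ \emph{spherical} if $W_J$ is finite, and $\G$ spherical if $I$ is. The longest element $r_J$ of a finite $W_J$ satisfies $r_J^2=1$ and $L(r_J)=R(r_J)=J$, and $r_Js_jr_J=s_{\sigma_J(j)}$ for a permutation $\sigma_J$ of $J$, the \emph{opposition involution}. A pair $\{i,j\}$ is spherical exactly when $m_{i,j}\ne\infty$, and then $r_{\{i,j\}}$ is the reduced product $\prod_{m_{i,j}}(s_i,s_j)$.

We use the following standard facts and their left-right mirror images \cite[Props.~2.3.1 and 2.4.4, Thm.~3.3.1]{BB}.
\begin{enumerate}
\item[(C1)] If $J\cap R(w)=\emptyset$, then $w\cdot u$ is reduced for every $u\in W_J$.
\item[(C2)] If $J\subseteq L(w)$, then $J$ is spherical and $w$ is a reduced product $r_J\cdot v$. In particular $w=r_J$ if moreover $w\in W_J$.
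\item[(C3)] All reduced words for $w$ represent the same element $\bs w$ of $B^+_\G$. Hence $\bs w=\bs u\bs v$ whenever $w=u\cdot v$ is reduced.
\end{enumerate}
The elements $\bs w$ are called \emph{simple}.

We also use Newman's lemma \cite{N}. Suppose that a system of moves on a set has no infinite sequence of successive moves, and that the results of any two moves from the same element can be brought to a common element by further moves. Then each element leads to exactly one element that admits no move.

\subsection{Normal forms.}\mbox{}\medskip

The three results of this subsection are classical \cite{BS,De,Mi}. We prove them directly from the facts above.

\begin{defn}[rows]
A \emph{row} is a sequence $(w_1,w_2,\ldots)$ in $W$ with almost all entries equal to $1$. Its \emph{value} is $\bs w_1\bs w_2\cdots\in B^+_\G$ and its \emph{weight} is $\sum_k k\,\ell(w_k)$. It is \emph{normal} if $L(w_{k+1})\subseteq R(w_k)$ for all $k\geqslant1$.
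\end{defn}

\begin{prop}\label{normal}
Each element of $B^+_\G$ is the value of exactly one normal row, called its \emph{normal form}.
\end{prop}

\begin{proof}
For $i\in L(w_{k+1})\setminus R(w_k)$, let the \emph{move} $(k,i)$ replace the entries $(w_k,w_{k+1})$ by $(w_ks_i,s_iw_{k+1})$. A move preserves the value and lowers the weight by one. The normal rows are those with no move, so normal forms exist. By moving the letters of any reduced word for $z$ in turn, we can transform adjacent entries as follows:
\[
(u,zv)\longrightarrow(uz,v)\qquad\text{if $u\cdot z$ and $z\cdot v$ are reduced.}\tag{$*$}
\]

Consider two different moves $(k,i)$ and $(k',j)$ from one row, with $k\leqslant k'$. They commute if $k'\geqslant k+2$. Two cases remain.
\begin{itemize}
\item $k'=k$. The set $J=\{i,j\}$ lies in $L(w_{k+1})$ and misses $R(w_k)$. By (C1) and (C2), we may apply $(*)$ with $z=r_J$. We may begin with either move, since $L(r_J)=J$.
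\item $k'=k+1$. Call the three entries concerned $(u,v,w)$. As $i\in L(v)$ and $j\notin R(v)$, the product $s_i\cdot(s_iv)\cdot s_j$ is reduced. Hence $i\in L(vs_j)$ and $j\notin R(s_iv)$. So each move is still allowed after the other, and both orders give $(us_i,s_ivs_j,s_jw)$.
\end{itemize}
By Newman's lemma, each row $\rho$ leads to a unique normal row $N(\rho)$.

It remains to see that $N(\rho)$ depends only on the value of $\rho$. If $w_k\cdot w_{k+1}$ is reduced, then $(*)$ lets us merge these two entries and shift all later entries one place to the left. Thus merging does not change $N$. In particular, we may delete entries $1$ and split the other entries into the letters of reduced words. So it suffices to compare the rows $(s_{i_1},\ldots,s_{i_n},1,\ldots)$ spelled by words of the same value. Such words are connected by braid relations, and two words that differ by one braid relation merge to the same row.
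\end{proof}

\begin{cor}\label{lcm}
Let $J,K\subseteq I$ be spherical. Then $\bs r_J$ and $\bs r_K$ have a right lcm if and only if $J\cup K$ is spherical, and this lcm is then $\bs r_{J\cup K}$. The same holds for left lcm's.
\end{cor}

\begin{proof}
Suppose that $\bs r_J,\bs r_K\preccurlyeq b$, and let $w_1$ be the first entry of the normal form of $b$. For $j\in J\cup K$, the element $b$ is the value of a row beginning with $s_j$. Moves can only extend the first entry by a reduced product on the right, so $j\in L(w_1)$. By (C2), $J\cup K$ is spherical and $\bs r_{J\cup K}\preccurlyeq\bs w_1\preccurlyeq b$. Conversely, if $J\cup K$ is spherical, then $\bs r_J,\bs r_K\preccurlyeq\bs r_{J\cup K}$ by (C2). For left lcm's, apply the anti-automorphism that reverses words, which fixes every $\bs r_J$.
\end{proof}

The next corollary is needed only for the theorem on groups.

\begin{cor}\label{fractions}
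If $\G$ is spherical, then $B^+_\G\to B_\G$ is injective, and each element of $B_\G$ has the form $x^{-1}y$ with $x,y\in B^+_\G$.
\end{cor}

\begin{proof}
For $i\in I$ and $v=s_ir_I$, we have $\bs r_I=\bs s_i\bs v=\bs v\bs s_{\sigma_I(i)}$, whence $\bs s_i\bs r_I=\bs r_I\bs s_{\sigma_I(i)}$. So $z=\bs r_I^2$ is central, and every generator divides it on both sides. In $B_\G$ this gives $\bs s_i^{-1}\in z^{-1}B^+_\G$, and the second assertion follows.

Putting $r_I$ in front of a normal row gives a normal row, so $b\mapsto zb$ is injective on $B^+_\G$. Hence $B^+_\G$ embeds in the monoid of formal fractions $z^{-n}b$, where $z^{-n}b=z^{-p}c$ means $z^pb=z^nc$. The generators are invertible there, so this embedding factors through $B_\G$.
\end{proof}

\section{Admissible partitions --- Two lemmas.}

\subsection{Definitions.}\mbox{}\medskip

\begin{defn}[\cite{Mu}]
Let $\tilde I$ be a partition of $I$ into non-empty spherical subsets, called \emph{blocks}, and let $\tilde W=\langle r_\al\mid\al\in\tilde I\rangle\subseteq W$. The partition is \emph{admissible} if $R(w)$ is a union of blocks for every $w\in\tilde W$. Its \emph{type} is the Coxeter matrix $\tilde\G=(\tilde m_{\al,\be})_{\al,\be\in\tilde I}$, where $\tilde m_{\al,\be}$ is the order of $r_\al r_\be$.
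\end{defn}

Fix an admissible partition, and denote the generators of $B^+_{\tilde\G}$ by $\bs s_\al$. For $w\in\tilde W$, the set $L(w)=R(w^{-1})$ is a union of blocks too. For each block $\al$, (C1) and (C2) give
\[
\ell(wr_\al)=\begin{cases}\ell(w)-\ell(r_\al)&\text{if }\al\subseteq R(w),\\ \ell(w)+\ell(r_\al)&\text{otherwise.}\end{cases}\tag{A}
\]

\subsection{Pairs of blocks.}\mbox{}\medskip

The following statement is due to M\"uhlherr \cite{Mu,Mu2}. We read it off a polygon.

\begin{lem}\label{polygon}
Let $\al\neq\be$ be blocks and let $m=\tilde m_{\al,\be}$. Then $m\neq\infty$ if and only if $\al\cup\be$ is spherical. In that case $r_{\al\cup\be}=\prod_m(r_\al,r_\be)=\prod_m(r_\be,r_\al)$, and both products are reduced.
\end{lem}

\begin{proof}
If $W_{\al\cup\be}$ is finite, so is $m$. Suppose that $m$ is finite. The Cayley graph of the dihedral group $\langle r_\al,r_\be\rangle$, in which $v$ is joined to $vr_\al$ and $vr_\be$, is a $2m$-gon. Let $w$ be a vertex where $\ell$ is maximal. By (A), $\al\cup\be\subseteq R(w)$. So $\al\cup\be$ is spherical and $w=r_{\al\cup\be}$, by (C2).

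Every vertex $v\neq1$ has a descent in $\al\cup\be$, hence a shorter neighbour by (A). Therefore $\ell$ decreases at every step along both arcs from $w$ to $1$. By (A) again, these arcs give reduced products $w=\prod_p(r_\al,r_\be)=\prod_q(r_\be,r_\al)$ with $p+q=2m$. If $p\neq q$, then $|p-q|\geqslant2$, so one product is a proper string of consecutive factors of the other. This is impossible, since in both the lengths add up to $\ell(w)$. Hence $p=q=m$.
\end{proof}

\subsection{Lifting $\tilde W$ to $B^+_{\tilde\G}$.}\mbox{}\medskip

\begin{lem}\label{lift}
Each $w\in\tilde W$ is a reduced product $r_{\al_1}\cdots r_{\al_n}$, and the element $\lambda(w)=\bs s_{\al_1}\cdots\bs s_{\al_n}$ of $B^+_{\tilde\G}$ does not depend on this factorization. Consequently $\lambda(uv)=\lambda(u)\lambda(v)$ if $u,v\in\tilde W$ and $u\cdot v$ is reduced.
\end{lem}

\begin{proof}
We argue by induction on $\ell(w)$, the case $w=1$ being clear. If $w\neq1$, then $L(w)$ contains a block $\al$, and $w=r_\al\cdot(r_\al w)$ is reduced by (C2). So a factorization exists.

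By induction, two factorizations of $w$ with the same first block give the same element of $B^+_{\tilde\G}$. Suppose that two different blocks $\al,\be$ occur as first blocks. Then $\al\cup\be\subseteq L(w)$, so $w$ is a reduced product $r_{\al\cup\be}\cdot v$. By lemma \ref{polygon}, $m=\tilde m_{\al,\be}$ is finite and $v\in\tilde W$. Append one factorization of $v$ to each of $\prod_m(r_\al,r_\be)$ and $\prod_m(r_\be,r_\al)$. We obtain factorizations of $w$ beginning with $\al$ and with $\be$, and they give the same element by a braid relation of $B^+_{\tilde\G}$.
\end{proof}

\section{The embedding theorems.}

\subsection{Artin-Tits monoids.}\mbox{}\medskip

\begin{defn}[\cite{C}]
A morphism $\varphi:B^+_{\tilde\G}\to B^+_\G$ \emph{respects lcm's} if it sends no generator to $1$ and if the following holds for right lcm's and for left lcm's: two generators $\bs s_\al,\bs s_\be$ have an lcm exactly when their images do, and $\varphi$ then sends the first lcm to the second.
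\end{defn}

\begin{thm}[\cite{Ca}]\label{main}
Let $\G$ be any Coxeter matrix and let $\tilde I$ be an admissible partition with type $\tilde\G$. There is a morphism $\varphi:B^+_{\tilde\G}\to B^+_\G$ with $\varphi(\bs s_\al)=\bs r_\al$ for all $\al\in\tilde I$. It respects lcm's and is injective. Thus the $\bs r_\al$ are the standard generators of an Artin-Tits monoid of type $\tilde\G$ inside $B^+_\G$.
\end{thm}

\begin{proof}
If $m=\tilde m_{\al,\be}$ is finite, lemma \ref{polygon} and (C3) give
\[
\textstyle\prod_m(\bs r_\al,\bs r_\be)=\bs r_{\al\cup\be}=\prod_m(\bs r_\be,\bs r_\al).
\]
So $\varphi$ exists, and it sends no generator to $1$. Apply corollary \ref{lcm} to $\tilde\G$ and to $\G$. If $m$ is finite, the lcm of $\bs s_\al,\bs s_\be$ on either side is $\prod_m(\bs s_\al,\bs s_\be)$, and its image $\bs r_{\al\cup\be}$ is the lcm of $\bs r_\al,\bs r_\be$. If $m=\infty$, neither pair has an lcm. Hence $\varphi$ respects lcm's.

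For injectivity, note that $\varphi(\lambda(w))=\bs w$ for $w\in\tilde W$, by (C3). Let $x\in B^+_{\tilde\G}$. Since $\bs s_\al=\lambda(r_\al)$, there are rows $(w_1,w_2,\ldots)$ with entries in $\tilde W$ such that
\[
x=\lambda(w_1)\lambda(w_2)\cdots.
\]
Choose one of least weight. We claim that it is normal. If not, some set $L(w_{k+1})\setminus R(w_k)$ is non-empty, and by admissibility it contains a whole block $\al$. By (C1), (C2) and lemma \ref{lift},
\[
\lambda(w_k)\lambda(w_{k+1})=\lambda(w_k)\,\bs s_\al\,\lambda(r_\al w_{k+1})=\lambda(w_kr_\al)\lambda(r_\al w_{k+1}).
\]
This lowers the weight by $\ell(r_\al)$, a contradiction.

The chosen row has value $\varphi(x)$, so by proposition \ref{normal} it is the normal form of $\varphi(x)$. Thus $\varphi(x)$ determines the $w_k$, and they determine $x$.
\end{proof}

\subsection{Artin-Tits groups of spherical type.}\mbox{}\medskip

\begin{thm}[\cite{Ca}]\label{groups}
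If $\tilde\G$ is spherical, then the homomorphism $B_{\tilde\G}\to B_\G$, $\bs s_\al\mapsto\bs r_\al$, is injective.
\end{thm}

\begin{proof}
The group $\tilde W$ is a quotient of $W_{\tilde\G}$, hence finite. By (A), an element $w\in\tilde W$ of maximal length has $R(w)=I$, so $\G$ is spherical by (C2). Corollary \ref{fractions} therefore applies to both matrices. Write an element of the kernel as $x^{-1}y$ with $x,y\in B^+_{\tilde\G}$. Then $\varphi(x)=\varphi(y)$ holds in $B_\G$, hence in $B^+_\G$, and $x=y$ by theorem \ref{main}.
\end{proof}

\subsection{Coxeter groups and normal forms.}\mbox{}\medskip

We now recover M\"uhlherr's theorem \cite[Thm.~1.1]{Mu}, together with the preservation of simple elements and normal forms \cite[section 3.4]{Ca}.

\begin{cor}\label{coxeter}
The homomorphism $\psi:W_{\tilde\G}\to\tilde W$, $s_\al\mapsto r_\al$, is an isomorphism. If $w=\psi(u)$, then $\varphi(\bs u)=\bs w$ and $R(w)=\bigcup_{\al\in R(u)}\al$, and likewise for $L$. Hence $\psi$ carries the normal form of any $x\in B^+_{\tilde\G}$ to that of $\varphi(x)$.
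\end{cor}

\begin{proof}
Let $\mu(w)$ be the image of $\lambda(w)$ in $W_{\tilde\G}$. By (A), we have $\lambda(w)=\lambda(wr_\al)\bs s_\al$ if $\al\subseteq R(w)$, and $\lambda(wr_\al)=\lambda(w)\bs s_\al$ otherwise. In both cases $\mu(wr_\al)=\mu(w)s_\al$. So $\mu\psi$ is the identity, and the surjection $\psi$ is bijective.

If $w=r_{\al_1}\cdots r_{\al_n}$ is reduced, so is $u=s_{\al_1}\cdots s_{\al_n}$. Indeed, the deletion property of $W_{\tilde\G}$ \cite[Prop.~1.4.7]{BB} would otherwise let us omit two factors without changing $w$. Hence $\lambda(w)=\bs u$ and $\varphi(\bs u)=\bs w$. The two cases above now show that $\ell(us_\al)<\ell(u)$ exactly when $\al\subseteq R(w)$. Taking inverses gives the statement for $L$.
\end{proof}

\section{Classification.}

The classification of the admissible partitions whose type has no infinite label reduces to the case of two blocks $\al,\be$ in an irreducible spherical graph $\G$ \cite[section~4]{Ca}. We treat this case, which is where the computations of \cite{Mu2,Ca} lie. M\"uhlherr settled the types $A$, $B$ and $D$ starting from calculations in symmetric groups. For type $E$, Castella listed fifteen candidates, and excluded ten by counting lengths and five by direct computation. The second part of the next lemma replaces these calculations.

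\subsection{Two necessary conditions.}\mbox{}\medskip

Let $V$ be the geometric representation of $W$, with its basis of simple roots $e_i$. For $J\subseteq I$, recall that $\ell(r_J)$ is the number of positive roots supported on $J$, and that $r_J(e_i)=-e_{\sigma_J(i)}$ for $i\in J$. The involution $\sigma_J$ is the non-trivial graph automorphism on the components of $J$ of type $A_n$ ($n\geqslant2$), $D_n$ ($n$ odd), $E_6$ or $I_2(m)$ ($m$ odd), and the identity on the others \cite{B,BB}. Set $\sigma=\sigma_I$, and let $\tau$ be the permutation of $I$ equal to $\sigma_\al$ on $\al$ and to $\sigma_\be$ on $\be$.

\begin{lem}\label{conditions}
If $\{\al,\be\}$ is admissible, then for every $i\in I$:
\begin{enumerate}
\item the vertex $i$ has a neighbour in the other block \cite[Lem.~2.5.15]{Mu2};
\item $\tau(i)\in\{i,\sigma(i)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We follow M\"uhlherr. Suppose that $i\in\al$ has no neighbour in $\be$. The product $r_\al\cdot r_\be$ is reduced and $s_i$ commutes with $r_\be$, so $R(r_\al r_\be)$ contains $\be$ and $i$. By admissibility it is $I$, whence $r_\al r_\be=r_I$. Every positive root is then supported on $\al$ or on $\be$. This fails for $s_j(e_k)$, where $\{j,k\}$ is an edge joining the two blocks.

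(2) Let $U\subseteq V$ consist of the vectors $\sum c_je_j$ with $c_{\tau(j)}=c_j$ for all $j$. For $v\in V$, the vector $v-r_\al v$ is supported on $\al$ and negated by $r_\al$, so it lies in $U$. The same holds for $\be$. Thus $\tilde W$ acts trivially on $V/U$. Since $r_I\in\tilde W$ by lemma \ref{polygon}, we get $e_i+e_{\sigma(i)}=e_i-r_Ie_i\in U$. So $\{i,\sigma(i)\}$ is stable under $\tau$.
\end{proof}

\subsection{The list.}\mbox{}\medskip

Call an edge of $\G$ \emph{inner} if its ends lie in the same block. As $\G$ is a tree, a $2$-partition is determined by its inner edges. The \emph{bipartite} partition is the one with no inner edge.

\begin{thm}[\cite{Mu2,Ca}]
A $2$-partition of an irreducible spherical Coxeter graph $\G$ is admissible if and only if it is bipartite or is one of the following:
\begin{enumerate}
\item $\G=A_{2n}$ with $n\geqslant2$, and the only inner edge is the middle one;
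\item $\G=E_6$, and the inner edges are the two that contain no leaf;
\item $\G=F_4$, and the only inner edge is the middle one.
\end{enumerate}
The order of $r_\al r_\be$ is the Coxeter number $h$ in the bipartite case, and $2n$, $8$, $8$ in the three others.
\end{thm}

\begin{proof}
Let the partition be admissible, and let $C$ be a connected component of a block with $|C|\geqslant2$. Each vertex of $C$ has a neighbour in $C$ and, by lemma \ref{conditions}(1), a neighbour outside $C$. So $C$ contains no leaf of $\G$, and $C$ is a path because all degrees in $\G$ are at most $3$.

If $\G=F_4$, then $C$ must be the middle edge. In the other graphs, each edge with label at least $4$ contains a leaf, so $C$ has type $A$. Then $\tau$ exchanges the two ends of $C$, and so does $\sigma$, by lemma \ref{conditions}(2). But $\sigma$ moves a vertex that is not a leaf only in types $A$ and $E_6$. In $E_6$, the ends of $C$ must be the two vertices of degree $2$. In type $A$, an interior vertex of $C$ would have no neighbour outside $C$, so $C$ is a single edge reversed by $\sigma$. In each case there is only one possible $C$, and we obtain the list.

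For the converse we follow \cite{Mu2}. For the bipartite partition, it is classical that $r_\al r_\be$ has order $h$ and that $\prod_h(r_\al,r_\be)$ and $\prod_h(r_\be,r_\al)$ are reduced products equal to $r_I$ \cite[Ch.~V, \S6, Ex.~2]{B}. Each element of $\tilde W$ other than $1$ and $r_I$ is a proper initial segment of one of them, and its right descent set is the last block of that segment. So this partition is admissible.

The orbits of a graph automorphism of $\G$ form an admissible partition, because the automorphism fixes $\tilde W$ pointwise. This gives (3). By lemma \ref{polygon}, two distinct blocks $\gamma,\delta$ of any admissible partition of $\G$ satisfy
\[
\tilde m_{\gamma,\delta}=\frac{2\,\ell(r_{\gamma\cup\delta})}{\ell(r_\gamma)+\ell(r_\delta)}.
\]
This shows that the orbit partitions of $A_{2n}$ and $E_6$ have types $B_n$ and $F_4$. For a set $\Phi$ of orbits, corollary \ref{coxeter} and (C2) give $\psi(r_\Phi)=r_{\bigcup\Phi}$. By the same corollary, taking unions therefore turns an admissible partition of the type into an admissible partition of $\G$. The bipartite partition of $B_n$ yields (1), and the partition (3) of $F_4$ yields (2). The displayed formula gives the remaining orders.
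\end{proof}

\end{document}
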